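\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Ass}{Assumptions}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title{Weyl asymptotics of bisingular operators\\ by Dirichlet's hyperbola method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Battisti's Weyl formula for positive elliptic bisingular operators on a product of two closed manifolds. It covers the second term in the logarithmic case and yields explicit power savings in the remainder. The trace of the spectral projection is computed on wave packets, which are approximate eigenfunctions, and phase space is divided as in Dirichlet's treatment of the divisor problem. Complex powers, $\zeta$-functions and Tauberian theorems are not used.

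\medskip\noindent\textbf{Keywords} Weyl's law $\cdot$ Bisingular operators $\cdot$ Wave packets $\cdot$ Hyperbola method

\noindent\textbf{Mathematics Subject Classification} 35P20 $\cdot$ 58J40 $\cdot$ 58J50
\end{abstract}

\section*{Introduction}

Bisingular operators, defined by L.~Rodino \cite{RO75} and studied further in \cite{NR06,BS14}, act on a product $M_1\times M_2$ of closed manifolds and have a separate order $m_i$ in each factor. The class contains the tensor products of pseudodifferential operators. In \cite[Theorem 3.2]{BA12}, U.~Battisti determined the asymptotics of the counting function $N_A(\lambda)$ of a positive elliptic operator $A$ of this class. Put $n_i=\dim M_i$ and $l_i=n_i/m_i$. If $l_1\ne l_2$, then $N_A(\lambda)$ grows like $\lambda^{\max\{l_1,l_2\}}$. If $l_1=l_2=l$, there are two terms, of orders $\lambda^l\log\lambda$ and $\lambda^l$. In both cases the remainder is smaller by a power of $\lambda$.

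Our purpose is to prove this theorem by a direct count. The argument of \cite{BA12} constructs a parameter-dependent parametrix and the complex powers of $A$, continues the $\zeta$-function past its first pole, and applies a Tauberian theorem of J.~Aramaki \cite{AR88}. The last step also needs bounds in vertical strips, since continuation alone gives no remainder \cite{DV18,PTZ25}. We know of no other proof for general $A$. For tensor products, whose eigenvalues are products of those of the factors, see Gramchev, Pilipovi\'c, Rodino, Vindas \cite{GPRV}, the sharp estimates of Battisti, Borsero, Coriasco \cite{BBC}, and Ponge, Tian \cite{PT26}.

The tensor product also suggests the method. To count the pairs $(j,k)$ with $\lambda_j\mu_k\le\lambda$, fix thresholds $S_1,S_2$ and write, in the manner of Dirichlet,
\begin{equation}\label{model}
N_A(\lambda)=\sharp\{j>S_1\}+\sharp\{k>S_2\}-\sharp\{j>S_1,\ k>S_2\}+O(S_1S_2),
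\end{equation}
where only pairs with $\lambda_j\mu_k\le\lambda$ are counted. In each term at least one index is large, so that the corresponding factor behaves classically. For general $A$ the eigenvalues carry no such pair of indices. We therefore replace $(j,k)$ by a point of $T^*M_1\times T^*M_2$, weighted by the squared norm of the spectral projection of a wave packet located there. Formula \eqref{model} survives, and Chebyshev's inequality evaluates its three terms. The same inequality gives the ordinary Weyl law on $M_1$ and $M_2$, so even that need not be quoted.

The ingredients are classical. Estimating traces by coherent states goes back to Berezin \cite{BE72} and Lieb \cite{LI73}, and proofs of Weyl laws along these lines can be found in \cite{ELSS,GE14,FR22}. Frames of concentrated packets are also used to count eigenvalues in \cite{HIM26}. Lemma \ref{packet} is a version of the wave packet approximation of C\'ordoba and Fefferman \cite{CF78}. Treating only some of the variables classically is a familiar device for non-classical asymptotics, see Simon \cite{SI83} and Ivrii \cite[\S3.2]{IV16}. What we add is the combination of these ideas with \eqref{model}.

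Section \ref{sec:bis} lists the facts of Rodino's calculus on which we rely. In Section \ref{sec:wp} we construct the approximate eigenfunctions. Weyl's formula is stated and proved in Section \ref{sec:weyl}, and Section \ref{sec:ex} tests the constants on the divisor problem.

\section{Bisingular operators}\label{sec:bis}

All manifolds are closed and Riemannian. The letters $c,C$ denote positive constants that may change from line to line, and $\jap\xi=(1+|\xi|^2)^{1/2}$.

\begin{definition}\label{opval}
Let $X,Y$ be Hilbert spaces, and let $p:T^*M\setminus0\to\mathcal L(X,Y)$ be homogeneous of degree $m\in\R$. An operator $P:C^\infty(M;X)\to C^\infty(M;Y)$ is \emph{pseudodifferential of order $m$ with principal symbol $p$} if its kernel is smooth off the diagonal and its symbol $q$ in any chart satisfies, locally uniformly in $x$,
\[
\|\partial_\xi^\alpha\partial_x^\beta q(x,\xi)\|\le C_{\alpha\beta}\jap\xi^{m-|\alpha|},
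\qquad \|q(x,\xi)-p(x,\xi)\|\le C|\xi|^{m-1}\quad(|\xi|\ge1).
\]
A family of such operators is \emph{bounded} if these estimates, and those for the derivatives of the kernel off the diagonal, are uniform.
\end{definition}

The class $L^{m_1,m_2}$ of bisingular operators on $M_1\times M_2$ is modelled on symbols with
\[
|\partial_{\xi_1}^{\alpha_1}\partial_{\xi_2}^{\alpha_2}\partial_x^\beta q|\le C_{\alpha\beta}\jap{\xi_1}^{m_1-|\alpha_1|}\jap{\xi_2}^{m_2-|\alpha_2|}.
\]
An operator $A$ in the subclass $L^{m_1,m_2}_\pr$ has homogeneous principal symbols
\[
a_1:T^*M_1\setminus0\to L^{m_2}_{\rm cl}(M_2),\qquad a_2:T^*M_2\setminus0\to L^{m_1}_{\rm cl}(M_1),
\]
of degrees $m_1$ and $m_2$. The operators $a_1(z_1)$ and $a_2(z_2)$ share a scalar principal symbol $a(z_1,z_2)$. One calls $A$ \emph{elliptic} if $a$ never vanishes and all $a_1(z_1)$, $a_2(z_2)$ are invertible.

We use the following basic facts from \cite{RO75} (see also \cite{NR06,BS14}). They remain true when the two factors are exchanged.
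\begin{itemize}
\item[i)] An operator $A\in L^{m_1,m_2}_\pr$ is pseudodifferential on $M_1$ of order $m_1$ with principal symbol $a_1$, where $X=H^{m_2}(M_2)$ and $Y=L^2(M_2)$. For $A\in L^{m_1-1,m_2}$ the same holds with principal symbol $0$. The operators $a_1(\omega_1)$, $\omega_1\in S^*M_1$, form a continuous bounded family.
\item[ii)] Under composition, orders add and principal symbols multiply. If both orders are negative, the operator is compact on $L^2$.
\item[iii)] If $A\in L^{m_1,m_2}_\pr$ is elliptic, there is $B\in L^{-m_1,-m_2}_\pr$, with principal symbols $a_1^{-1},a_2^{-1}$, such that $K=\Id-AB\in L^{-1,-1}$.
\end{itemize}

\begin{Ass}\label{assu}
The operator $A\in L^{m_1,m_2}_\pr$, $m_1,m_2>0$, is elliptic and selfadjoint on $L^2(M_1\times M_2)$, and $A\ge c>0$.
\end{Ass}

The operators of \cite[Theorem 3.2]{BA12} satisfy these assumptions: they are required to be elliptic with respect to a sector that contains $0$ and is disjoint from the spectrum.

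Replacing $B$ by $B(\Id+K+\dots+K^{k-1})$ keeps its principal symbols and changes $K$ into $K^k$. Taking $k$ large, we get
\begin{equation}\label{inv}
A^{-1}=B+A^{-1}K,\qquad K\in L^{-m_1-1,-m_2-1}.
\end{equation}
Thus $A^{-1}$ is compact. We write $N_A(\lambda)$ for the number of eigenvalues of $A$ not exceeding $\lambda$, with multiplicity.

\section{Wave packets and bisingular operators}\label{sec:wp}

Let $M$ have dimension $n$. For $z=(y,\xi)\in T^*M\setminus0$ set $s=|\xi|^n$ and $\omega=(y,\xi/|\xi|)\in S^*M$. Then
\[
dz:=\frac{dy\,d\xi}{(2\pi)^n}=ds\,d\omega,\qquad d\omega:=\frac{dy\,d\theta}{n(2\pi)^n},
\]
where $d\theta$ is the surface measure of the unit sphere. A function homogeneous of degree $m$ satisfies $p(z)=s^{m/n}p(\omega)$.

Cover $M$ by finitely many charts $U_\kappa$ in which the volume is Lebesgue measure. (If the density is $\varrho$, take $\int_0^{x^1}\varrho\,dx^1$ as the new first coordinate.) Choose a subordinate partition of unity $\chi_\kappa\ge0$, and a real $g\in C_c^\infty(\R^n)$ with $\|g\|_{L^2}=1$. For small $h>0$ and $y\in\supp\chi_\kappa$, define in $U_\kappa$ the unit vector
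\[
e_z(x)=h^{-n/2}g\Big(\frac{x-y}{h}\Big)e^{ix\cdot\xi}.
\]
We suppress the index $\kappa$: integrals in $dz$ or $d\omega$ include the sum over $\kappa$ with weights $\chi_\kappa(y)$. This has no effect on integrands that do not depend on the chart.

\begin{lemma}\label{frame}
If $G$ is a Hilbert--Schmidt operator from $L^2(M)$ to a Hilbert space, then
\[
\int\|Ge_z\|^2\,dz=(1+O(h))\,\|G\|_{\rm HS}^2,
\]
with a constant independent of $G$.
\end{lemma}

\begin{proof}
By Plancherel's theorem in $\xi$,
\[
\int|(u,e_z)|^2dz=\sum_\kappa\iint|u(x)|^2\chi_\kappa(y)\,h^{-n}g\Big(\frac{x-y}h\Big)^2dy\,dx=(1+O(h))\|u\|^2,
\]
because $\chi_\kappa(y)=\chi_\kappa(x)+O(h)$ on the support of the integrand. Apply this to $u=G^*f_k$, where $\{f_k\}$ is an orthonormal basis, and sum over $k$.
\end{proof}

\begin{lemma}\label{packet}
Let $P$ be as in Definition \ref{opval}. For $|\xi|\ge h^{-2}$ and $v\in X$,
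\[
\|P(e_z\otimes v)-e_z\otimes p(z)v\|_{L^2(M;Y)}\le Ch\,|\xi|^m\|v\|_X .
\]
The constant is uniform over bounded families.
\end{lemma}

\begin{proof}
Let $\|v\|_X=1$. Take $\psi,\psi'\in C_c^\infty(U_\kappa)$, with $\psi=1$ near the supports of all the packets of this chart and $\psi'=1$ near $\supp\psi$. The kernel of $(1-\psi')P\psi$ is smooth. Integration by parts shows that its contribution is $O((h|\xi|)^{-k})$ for every $k$. This is acceptable, since $h\ge|\xi|^{-1/2}$.

Let $q$ be the symbol of $\psi'P\psi$. As $|\xi|^{-1}\le h$, we may replace $p(z)$ by $q(y,\xi)$. At $x=y+hw$, the function that remains to be estimated equals
\begin{equation}\label{diff}
\frac{h^{-n/2}e^{ix\cdot\xi}}{(2\pi)^n}\int e^{iw\cdot\eta}\,\hat g(\eta)\,\rho(w,\eta)v\,d\eta,
\qquad \rho(w,\eta)=q(y+hw,\xi+\eta/h)-q(y,\xi).
\end{equation}
For every real $\nu$ we have
\[
\jap{\xi+\eta/h}^\nu\le C|\xi|^\nu\jap\eta^{2|\nu|}.
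\]
This is clear if $\nu\ge0$ or $|\eta|\le h|\xi|/2$. In the remaining case the left side is at most $1$, while $|\xi|\le h^2|\xi|^2\le4|\eta|^2$.

Hence an $\eta$-derivative of $q(\cdot,\xi+\eta/h)$ gains a factor $(h|\xi|)^{-1}\le h$, at the cost of a power of $\jap\eta$. A $w$-derivative gains a factor $h$. By the mean value theorem for $\alpha=0$, and directly for $\alpha\neq0$,
\[
\|\partial_\eta^\alpha\rho(w,\eta)\|\le C_\alpha\, h|\xi|^m\jap w\jap\eta^{k_\alpha}.
\]
Since $\hat g$ is a Schwartz function, $n+1$ integrations by parts bound \eqref{diff} by $Ch|\xi|^m\,h^{-n/2}\jap w^{-n}$. The $L^2(dx)$ norm of $h^{-n/2}\jap w^{-n}$ is finite and independent of $h$.
\end{proof}

We now take packets $e_{z_i}$ on both manifolds $M_i$, with the same $h$.

\begin{proposition}\label{quasi}
Let $A$ satisfy Assumptions \ref{assu}. Then $a>0$, and $a_1(\omega_1)$ has an orthonormal basis of smooth eigenfunctions $\phi_j(\omega_1)$, with eigenvalues $c\le\mu_{1,1}(\omega_1)\le\mu_{1,2}(\omega_1)\le\dots$. Uniformly in $h$, $j$, $z_1$ and $z_2$,
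\begin{align}
\big\|\big(a(\omega_1,z_2)\,a_1(\omega_1)^{-1}-\Id\big)e_{z_2}\big\|&\le Ch &&\text{if } |\xi_2|\ge h^{-2},\label{q0}\\
\big\|\big(|\xi_1|^{m_1}\mu_{1,j}(\omega_1)\,A^{-1}-\Id\big)\,e_{z_1}\otimes\phi_j(\omega_1)\big\|&\le Ch &&\text{if } |\xi_1|\ge h^{-2},\label{q1}\\
\big\|\big(a(z_1,z_2)\,A^{-1}-\Id\big)\,e_{z_1}\otimes e_{z_2}\big\|&\le Ch &&\text{if } |\xi_1|,|\xi_2|\ge h^{-2}.\label{q2}
\end{align}
The same holds with the factors exchanged; the eigenvalues of $a_2(\omega_2)$ are denoted by $\mu_{2,j}(\omega_2)$.
\end{proposition}

\begin{proof}
For $v\in C^\infty(M_2)$ and $|\xi_1|=h^{-2}$, Lemma \ref{packet} gives
\[
0\le|\xi_1|^{-m_1}\big(A(e_{z_1}\otimes v),e_{z_1}\otimes v\big)=(a_1(\omega_1)v,v)+O(h).
\]
Letting $h\to0$, we see that $a_1(\omega_1)$ is symmetric and non-negative. The same argument for $a_1(\omega_1)$ gives $a\ge0$, so $a>0$. Being elliptic and symmetric, $a_1(\omega_1)$ has an orthonormal basis of smooth eigenfunctions \cite[\S8]{SH87}. The operators $a_1(\omega_1)^{-1}$ form a bounded family of order $-m_2$, by i) applied to $B$. This gives $\mu_{1,j}\ge c$ and, by Lemma \ref{packet} with $X=Y=\C$, also \eqref{q0}.

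Next apply Lemma \ref{packet} to the operators $B$ and $K$ in \eqref{inv}, with $m=-m_1$, $X=H^{-m_2}(M_2)$ and $Y=L^2(M_2)$. Since $A^{-1}$ is bounded, we find for $|\xi_1|\ge h^{-2}$
\[
\|A^{-1}(e_{z_1}\otimes v)-e_{z_1}\otimes a_1(z_1)^{-1}v\|\le Ch|\xi_1|^{-m_1}\|v\|_{H^{-m_2}}\le Ch\,\|a_1(z_1)^{-1}v\|.
\]
The last inequality holds because $a_1(\omega_1):L^2\to H^{-m_2}$ is uniformly bounded. The choice $v=\phi_j(\omega_1)$ gives \eqref{q1}. The choice $v=a(z_1,z_2)e_{z_2}$ gives \eqref{q2}, since then $a_1(z_1)^{-1}v=e_{z_2}+O(h)$ by \eqref{q0} and homogeneity.
\end{proof}

\section{Weyl's formula for bisingular operators}\label{sec:weyl}

The following lemma takes the place of the Tauberian theorem. We write $|\cdot|$ for the measure of a set, and $t_+=\max\{t,0\}$.

\begin{lemma}\label{count}
Let $P$ be positive, selfadjoint and invertible, and let $E_\lambda$ be its spectral projection on $(0,\lambda]$. Let $0<r\le l\le1$, $S\ge1$ and $0<h<1$. Let $\beta\ge c$ be a measurable function on a $\sigma$-finite measure space $(\Omega,d\omega)$, with $|\{\beta\le t\}|\le Ct^l$ for all $t>0$. Suppose that $u_{s,\omega}$, $s>S$, $\omega\in\Omega$, is a measurable family of unit vectors with
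\[
\|(\mu P^{-1}-\Id)u_{s,\omega}\|\le Ch,\qquad \mu:=s^{1/r}\beta(\omega).
\]
Set $V(\lambda)=|\{(s,\omega):s>S,\ \mu\le\lambda\}|=\int_\Omega((\lambda/\beta)^r-S)_+\,d\omega$. Then, for $\lambda\ge2$,
\[
V(\lambda)=O(\lambda^l\log\lambda),\qquad
\int_\Omega\int_S^\infty\|E_\lambda u_{s,\omega}\|^2\,ds\,d\omega=V(\lambda)+O(h\lambda^l\log\lambda),
\]
with constants depending only on $c,C,r,l$.
\end{lemma}

\begin{proof}
If $\lambda$ lies between $\mu$ and $t>0$, then $|\mu/t-1|\ge|\mu/\lambda-1|$. By the spectral theorem, $Ch|\mu/\lambda-1|^{-1}$ therefore bounds $\|E_\lambda u\|$ when $\mu>\lambda$, and bounds $\|u-E_\lambda u\|$ when $\mu<\lambda$. Thus
\begin{equation}\label{cheb}
\big|\,\|E_\lambda u_{s,\omega}\|^2-\mathbf 1_{\{\mu\le\lambda\}}\big|\le\min\Big\{1,\frac{Ch^2}{(\mu/\lambda-1)^2}\Big\}.
\end{equation}
The distribution function $V$ of $\mu$ has density
\[
V'(t)=\frac rt\int_{(t/\beta)^r>S}(t/\beta)^r\,d\omega\le t^{l-1}\int_{\beta\le t}\beta^{-l}\,d\omega\le Ct^{l-1}\log(2+t).
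\]
This proves the first claim. With $t=\lambda\tau$, it also shows that the integral of the right side of \eqref{cheb} is at most
\[
C\lambda^l\log\lambda\int_0^\infty\min\Big\{1,\frac{h^2}{(\tau-1)^2}\Big\}\tau^{l-1}\log(2+\tau)\,d\tau\le Ch\lambda^l\log\lambda.\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $A$ satisfy Assumptions \ref{assu}, and put $l_i=n_i/m_i$, $n=n_1+n_2$. As $\lambda\to\infty$,
\[
N_A(\lambda)=\begin{cases}
C_1\lambda^l\log\lambda+C_1'\lambda^l+O\big(\lambda^{l-\frac{l}{2n+1}}\log\lambda\big)&\text{if } l_1=l_2=l,\\[3pt]
C_2\lambda^{l_2}+O\big(\lambda^{l_2-\frac{l_2-l_1}{2n+1}}\big)&\text{if } l_2>l_1,\\[3pt]
C_3\lambda^{l_1}+O\big(\lambda^{l_1-\frac{l_1-l_2}{2n+1}}\big)&\text{if } l_1>l_2.
\end{cases}
\]
The constants depend only on the principal symbols of $A$. Namely, with integrals over $S^*M_1$ and $S^*M_2$,
\begin{gather*}
C_1=lb,\qquad C_1'=\gamma_1+\gamma_2-b+l\iint a^{-l}\log a\;d\omega_1d\omega_2,\\
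C_2=\int\Tr\big(a_2(\omega_2)^{-l_2}\big)d\omega_2,\qquad C_3=\int\Tr\big(a_1(\omega_1)^{-l_1}\big)d\omega_1,
\end{gather*}
where
\[
b=\iint a^{-l}d\omega_1d\omega_2,\qquad
\gamma_i=\lim_{T\to\infty}\Big(\int\sum_{j:\ \mu_{i,j}^l\le T}\mu_{i,j}^{-l}\;d\omega_i-b\log T\Big).
\]
\end{theorem}

\begin{proof}
For $k\in\N$, the operator $A^k$ satisfies Assumptions \ref{assu}, with symbols $a_i^k$, $a^k$ and exponents $l_i/k$. Since $N_A(\lambda)=N_{A^k}(\lambda^k)$, the statements for $A$ and for $A^k$ are equivalent. By this and by symmetry, we may assume $l_2\le l_1=:l\le1$. Throughout, $S_i=h^{-2n_i}$, so that $s_i>S_i$ means $|\xi_i|>h^{-2}$.

\medskip\noindent\emph{Step 1: the spectrum of the symbols.}
Let $P=a_1(\omega_1)$, and apply Lemma \ref{frame} to its spectral projection $E_t$. The region $s_2\le S_2$ contributes $O(S_2)$. On the rest, \eqref{q0} allows us to use Lemma \ref{count}, with both exponents equal to $l_2$ and $\beta=a(\omega_1,\cdot)$ on $S^*M_2$. We obtain
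\[
(1+O(h))N_P(t)=t^{l_2}\int a^{-l_2}d\omega_2+O(S_2+ht^{l_2}\log t).
\]
Put $T=t^{l_2}$ and $h=T^{-1/(2n_2+1)}$. Then, uniformly in $\omega_1$, as $T\to\infty$,
\begin{equation}\label{fibre}
\sharp\{j:\mu_{1,j}(\omega_1)^{l_2}\le T\}=T\int a^{-l_2}d\omega_2+O\big(T^{1-\frac1{2n_2+1}}\log T\big).
\end{equation}
The same holds with the factors exchanged. In particular, for all $t>0$,
\begin{equation}\label{crude}
\sharp\{j:\mu_{1,j}\le t\}\le Ct^{l_2},\qquad \sharp\{j:\mu_{2,j}\le t\}\le Ct^{l_1}.
\end{equation}

\medskip\noindent\emph{Step 2: the hyperbola method.}
From now on $E_\lambda$ is the spectral projection of $A$, and
\[
h=\lambda^{-l/(2n+1)},\qquad\text{so that}\qquad S_1S_2=h\lambda^l .
\]
Let $I_1$, $I_2$, $I_{12}$ be the integrals of $f=\|E_\lambda(e_{z_1}\otimes e_{z_2})\|^2$ over $\{s_1>S_1\}$, over $\{s_2>S_2\}$, and over their intersection. Use Lemma \ref{frame} in each variable. Since $0\le f\le1$,
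\[
(1+O(h))N_A(\lambda)=\iint f\,dz_1dz_2=I_1+I_2-I_{12}+O(S_1S_2).
\]
Lemma \ref{frame} for the map $v\mapsto E_\lambda(e_{z_1}\otimes v)$ gives
\[
I_1=(1+O(h))\int_{s_1>S_1}\sum_j\|E_\lambda(e_{z_1}\otimes\phi_j(\omega_1))\|^2dz_1,
\]
and similarly for $I_2$. Now apply Lemma \ref{count} three times.\footnote{No measurable choice of the $\phi_j$ is needed. The sum over $j$ does not depend on the basis, the $\mu_{i,j}$ are continuous, and \eqref{cheb} can be summed over $j$ before integrating.}
\begin{itemize}
\item For $I_i$, $i=1,2$, take $s=s_i$, $r=l_i$ and $\beta=\mu_{i,j}(\omega_i)$ on $S^*M_i\times\N$. The hypotheses follow from \eqref{q1} and \eqref{crude}.
\item For $I_{12}$, take $s=s_2$, $r=l_2$ and $\beta=a(z_1,\omega_2)$ on $\{s_1>S_1\}\times S^*M_2$. The hypotheses follow from \eqref{q2} and $\beta\ge cs_1^{1/l}$.
\end{itemize}
All three integrals are $O(\lambda^l\log\lambda)$, so the factors $1+O(h)$ can be absorbed, and
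\begin{equation}\label{hyp}
N_A(\lambda)=V_1+V_2-V_{12}+O(h\lambda^l\log\lambda),
\end{equation}
where
\[
V_i=\int\sum_j\big((\lambda/\mu_{i,j})^{l_i}-S_i\big)_+d\omega_i,\qquad
V_{12}=\big|\{s_1>S_1,\ s_2>S_2,\ a(z_1,z_2)\le\lambda\}\big|.
\]

\medskip\noindent\emph{Step 3: the case $l_1=l_2=l$.}
Let $F(T)=\int\sharp\{j:\mu_{1,j}^l\le T\}\,d\omega_1$ and $\epsilon=1/(2n_2+1)$. By \eqref{fibre}, $F(T)=bT+O(T^{1-\epsilon}\log T)$. Integrating by parts, we find that the limit $\gamma_1$ exists and that
\[
\int\sum_{\mu_{1,j}^l\le T}\mu_{1,j}^{-l}\,d\omega_1=\frac{F(T)}T+\int_0^T\frac{F(t)}{t^2}\,dt=b\log T+\gamma_1+O(T^{-\epsilon}\log T).
\]
For $T=\lambda^l/S_1$ we have $T^{-\epsilon}=h$, and $V_1$ equals $\lambda^l$ times this expression, minus $S_1F(T)$. The same applies to $V_2$. Hence
\[
V_i=\lambda^l\Big(b\log\frac{\lambda^l}{S_i}+\gamma_i-b\Big)+O(h\lambda^l\log\lambda),\qquad i=1,2.
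\]
For $R\ge S_1S_2$, the plane region $\{s_1>S_1,\ s_2>S_2,\ s_1s_2\le R\}$ has area $R\log(R/(S_1S_2))-R+S_1S_2$. The value $R=\lambda^la(\omega_1,\omega_2)^{-l}$ is admissible for large $\lambda$. Integrating in $\omega_1,\omega_2$ gives
\[
V_{12}=\lambda^l\Big(b\log\frac{\lambda^l}{S_1S_2}-b-l\iint a^{-l}\log a\;d\omega_1d\omega_2\Big)+O(h\lambda^l).
\]
In \eqref{hyp} the terms containing $\log S_i$ cancel, and what remains is the asserted formula.

\medskip\noindent\emph{Step 4: the case $l=l_1>l_2$.}
Put $\vartheta=1-l_2/l_1\in(0,1)$. By \eqref{crude}, $\mu_{1,j}^{-l}\le Cj^{-l_1/l_2}$. So $C_3$ is finite, and splitting the sum at $j=(\lambda^l/S_1)^{l_2/l_1}$ gives
\[
0\le C_3\lambda^l-V_1=\int\sum_j\min\{\lambda^l\mu_{1,j}^{-l},S_1\}\,d\omega_1\le C\lambda^l(\lambda^l/S_1)^{-\vartheta}\le C\lambda^lh^\vartheta .
\]
With $\beta$ as in Step 2, each of $V_2$ and $V_{12}$ has the form
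\[
\int_{S_2}^\infty|\{\beta\le\lambda s^{-1/l_2}\}|\,ds\le C\lambda^lS_2^{1-l_1/l_2}\le C\lambda^lh^\vartheta .
\]
Therefore \eqref{hyp} gives $N_A(\lambda)=C_3\lambda^l+O(\lambda^lh^\vartheta)$, and $h^\vartheta=\lambda^{-(l_1-l_2)/(2n+1)}$.
\end{proof}

\begin{remark}
The continuation of $\zeta(A,z)=\sum_j\lambda_j^z$ is now a consequence of the theorem, through the identity $\zeta(A,z)=-z\int_0^\infty N_A(\lambda)\lambda^{z-1}d\lambda$. For instance, if $l_1=l_2=l$, then
\[
\zeta(A,z)-\frac{lC_1}{(z+l)^2}+\frac{C_1+lC_1'}{z+l}
\]
is holomorphic for $\operatorname{Re}z<-l+l/(2n+1)$. Our constants are thus the ones determined by the Laurent coefficients studied in \cite{BA12}.
\end{remark}

\begin{remark}
In the arXiv text of \cite[Theorem 3.2]{BA12}, the remainder for $l_1>l_2$ has exponent $l_2-\delta_2$. This is a misprint for $l_1-\delta_3$, as the symmetry between the factors indicates. Indeed, for $(1-\Delta_{\mathbb S^2})\otimes(1-\Delta_{\mathbb S^1})$ one has $l_1=1$ and $l_2=1/2$, and $N_A$ has jumps of size at least $c\lambda^{1/2}$.
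\end{remark}

\section{Examples}\label{sec:ex}

On $\mathbb S^1=\R/2\pi\mathbb Z$, define $Pe^{ikx}=(2k+1)e^{ikx}$ for $k\ge0$ and $Pe^{ikx}=2|k|e^{ikx}$ for $k<0$. This is a classical operator with principal symbol $2|\xi|$ and simple eigenvalues $1,2,3,\dots$. For $A=P\otimes P$, the function $N_A$ is therefore the summatory function of the number of divisors $d(k)$.

Here $l=1$, each $S^*M_i$ has measure $2$, and on the cosphere bundles $a=4$ and $\mu_{i,j}=2j$. Hence $b=1$ and $\gamma_i=\gamma-\log2$, where $\gamma$ is Euler's constant. The integral of $a^{-1}\log a$ equals $\log4$. Theorem \ref{main} gives
\[
\sum_{k\le\lambda}d(k)=\lambda\log\lambda+(2\gamma-1)\lambda+O(\lambda^{4/5}\log\lambda).
\]
These are Dirichlet's two terms. His remainder $O(\lambda^{1/2})$ is better, and we do not claim that our exponents are sharp.

For an example that is not in general a tensor product, let $P_i,Q_i\in L^{m_i}_{\rm cl}(M_i)$, $m_i>0$, be positive, invertible and elliptic, with principal symbols $p_i,q_i$. Then $A=P_1\otimes P_2+Q_1\otimes Q_2$ satisfies Assumptions \ref{assu}. If $l_1>l_2$, we find
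\[
N_A(\lambda)=\lambda^{l_1}\int_{S^*M_1}\Tr\Big(\big(p_1(\omega_1)P_2+q_1(\omega_1)Q_2\big)^{-l_1}\Big)d\omega_1+O\big(\lambda^{l_1-\frac{l_1-l_2}{2n+1}}\big).
\]

\end{document}
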